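# Entering an orthant with several Hurst indices: exact asymptotics for Gaussian processes with stationary increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=AZ$, where $Z$ has independent Gaussian components with stationary increments. We find the exact asymptotics of $\mathbb P(\exists t\ge0: X(t)-\mu t>\nu u)$ as $u\to\infty$. The components may have different Hurst indices, or general regularly varying variances, and $A$ may have any shape and rank. The result contains the theorem of Dębicki, Ji and Novikov, which treats one Hurst index and a nonsingular $A$. For fractional Brownian motions with arbitrary Hurst indices we compute the prefactor for almost all parameters and find a new phase transition.

## 1. Introduction

Let $Z_1,\dots,Z_n$ be independent centred Gaussian processes with stationary increments. Let $A=(a_{ij})$ be a real $d\times n$ matrix, $X=AZ$, and $\mu,\nu\in\mathbb R^d$. We study the simultaneous ruin probability
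$$P(u)=\mathbb P\big(\exists t\ge0:\ X(t)-\mu t>\nu u\big),\qquad u\to\infty .$$
Vector inequalities are componentwise. Since $A$ is arbitrary, this includes the probability of hitting a dilated open convex polyhedron.

**Known results.**

- For $d=1$, exact asymptotics are due to Hüsler and Piterbarg [12] for fractional Brownian motion (fBm), and to Dieker [10] for regularly varying variances.
- Ji and Robert [14] treated $d=2$ with a single driving fBm.
- For general $d$ and nonsingular $A$, Dębicki, Hashorva, Ji and Rolski [5] treated Brownian motions. Dębicki, Ji and Novikov [8] treated fBms with one common index $H\ne1/2$, assuming $\mu_i,\nu_i>0$ for some $i$.
- For different indices or general variances, Dębicki, Kosiński, Mandjes and Rolski [9, §3.2] found the logarithmic asymptotics. The exact results that I know for such vector processes, including [2, 4, 7, 13], concern a fixed finite time horizon.

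**What is new.** Theorem 1 gives exact infinite-horizon asymptotics for different indices, general variances and arbitrary $A$. Theorem 2 verifies its hypotheses, in particular for all parameters covered by [5] and [8]. Theorem 3 computes the prefactor for arbitrary Hurst indices and almost every $(A,\mu,\nu)$. Some degenerate parameters of the general model are not covered; Theorem 2 gives the precise scope.

With different indices, self-similarity no longer reduces the problem to one large parameter. The constraints act on different scales, and the most likely entry point solves a lexicographic minimisation problem.

The proof uses no double sums. The lower bound rests on the reciprocal sojourn time, an idea going back to Berman [3] and Aldous [1].

## 2. Results

Throughout, $C$ and $c$ denote positive constants independent of $u$.

### 2.1 The model

Each $Z_j$ is defined on $\mathbb R$, has continuous paths, and satisfies $Z_j(0)=0$. Write $v_j(t)=\sigma_j^2(t)=\operatorname{Var}Z_j(t)$ and $\Sigma(t)=\operatorname{Cov}X(t)$. We assume:

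1. $v_j$ is positive on $(0,\infty)$ and regularly varying at $0$ with positive index.
2. $v_j$ is $C^2$ for large $t$. As $t\to\infty$, $tv_j'/v_j\to2H_j$ and $t^2v_j''/v_j\to2H_j(2H_j-1)$, where $H_j\in(0,1)$.
3. Each ratio $v_i/v_j$ has a limit in $[0,\infty]$ at infinity.

After rescaling the columns of $A$, all these limits are $0$, $1$ or $\infty$. This groups the indices $j$ into nonempty *levels* $\ell(j)\in\{1,\dots,m\}$, with $\ell(i)<\ell(j)$ exactly when $v_i=o(v_j)$. For each level $k$, fix one $j$ in it and put
$$\lambda_k=u^2/v_j(u),\qquad H_{(k)}=H_j .$$
Then $\lambda_1\gg\dots\gg\lambda_m\to\infty$. For fBms, the levels are the distinct Hurst indices in increasing order. We write $z_{(k)}$ for the level-$k$ part of $z\in\mathbb R^n$.

### 2.2 The dominating point

Let $M=(A,-\mu)$, with rows $M_i$. For $x=(z,t)\in\mathbb R^n\times(0,\infty)$ put
$$\rho(x)=Mx-\nu,\qquad F_u(x)=\sum_j\frac{u^2z_j^2}{2v_j(ut)},\qquad f_k(x)=\frac{|z_{(k)}|^2}{2t^{2H_{(k)}}},$$
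and let
$$\Pi=\{x:\rho(x)\ge0\},\qquad g(u)=\inf_\Pi F_u .$$
With $x(t)=(Z(ut)/u,\,t)$, ruin at time $ut$ means $\rho(x(t))>0$.

A *dominating point* is a point $x^*=(z^*,t_0)\in\Pi$ with $z^*\ne0$ at which $(f_1,\dots,f_m)$ is lexicographically minimal over $\Pi$. The *critical level* $\kappa$ is the first level with $z^*_{(\kappa)}\neq0$. Put $\lambda=\lambda_\kappa$ and $H_*=H_{(\kappa)}$.

Give the time coordinate the level $\kappa$. Let $E_k\subset\mathbb R^{n+1}$ be spanned by the coordinates of level at least $k$, so that $E_{m+1}=\{0\}$.

Let $S=\{i:\rho_i(x^*)=0\}$, and suppose that the rows of $M_S$ are linearly independent. For $i\in S$, let $k(i)$ be the largest $k$ for which some $e_i\in E_k$ makes $M_Se_i$ the $i$-th unit vector. Fix such an $e_i$ and put
$$c_i=\nabla f_{k(i)}(x^*)\cdot e_i .$$
We show in §4 that $c_i\ge0$ and that $c_i$ does not depend on the choice of $e_i$. Our first hypothesis is:

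**(R)** There is a dominating point, and the rows of $M_S$ are linearly independent. For each $i\in S$, either $c_i>0$, or $k(i)\ge\kappa$ and $M_i$ vanishes on $E_{k(i)+1}$.

Note that $c_i>0$ also forces $k(i)\ge\kappa$.

For $I\subseteq S$, a basis $b_1,\dots,b_N$ of $\ker M_I$ with labels $k_1,\dots,k_N$ is *adapted* if, for every $k$, the vectors with $k_l\ge k$ form a basis of $\ker M_I\cap E_k$.

### 2.3 The main theorem

A *tangent process* is a process of the form
$$W(s)=G(s)-\tfrac12R(s)\mathbf 1+\beta s,\qquad s\in\mathbb R .$$
Here $\mathbf 1\cdot\beta=0$, and $G$ is a continuous centred Gaussian vector process with $G(0)=0$ and $\mathbb E\,G(s)G(s')^\top=\frac12(R(s)+R(s')-R(s-s'))$. Let $\mathcal E$ be an independent vector of i.i.d. unit exponentials. The *Pickands constant* of $W$ is
$$\mathcal H(W)=\mathbb E\Big[\Big(\int_{\mathbb R}1\{\mathcal E+W(s)>0\}\,ds\Big)^{-1}\Big].$$
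Lemma 4 shows that this agrees with the usual definition as a limit.

Under (R), for large $u$, $F_u$ has a minimiser $x_u=(z_u,t_u)$ on $\Pi$ (Lemma 5). Let $w=w(u)\in\mathbb R^d$ be its vector of Lagrange multipliers:
$$\nabla F_u(x_u)=uM^\top w,\qquad w\ge0,\qquad w_i\rho_i(x_u)=0. \tag{1}$$
Put $\delta_u=\frac12\Sigma'(ut_u)w-\mu$ and $\beta_u=\operatorname{diag}(w)\delta_u$. Lemma 5 gives $\mathbf 1\cdot\beta_u=0$ and
$$\delta_u\to\delta^*:=t_0^{-1}A\,(H_jz_j^*)_j-\mu .$$
Hence
$$W_u(s)=\operatorname{diag}(w)\big(X(s)-\tfrac12\Sigma(s)w\big)+\beta_us$$
is a tangent process.

Let $U(s)=\sum_iw_i^2\Sigma_{ii}(s)$ and $V(s)=w^\top\Sigma(s)w\le dU(s)$. A *local scale* is a function $q=q_u>0$ with $U(q)+q|\beta_u|\asymp1$. One always exists, by continuity. Our second hypothesis excludes total cancellation on this scale:

**(T)** $\liminf_{u\to\infty}\big(V(q)+q|\beta_u|\big)>0$.

Finally, let
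$$\Lambda(u)=\int_0^\infty\mathbb P(X(t)-\mu t>\nu u)\,dt$$
be the mean time spent in the orthant.

**Theorem 1.** *Assume (R), and (T) for some local scale $q$.*

*(a) We have*
$$P(u)\sim\mathcal H(W_u)\,\Lambda(u),\qquad \mathcal H(W_u)\asymp1/q .$$
*If $W_u(q\,\cdot)$ converges in law to $W$, then $q\mathcal H(W_u)\to\mathcal H(W)$.*

*(b) Suppose that all $c_i>0$, and let $(b_l)$ be an adapted basis of $\ker M_S$. Put $\Gamma_{ll'}=b_l^\top\nabla^2f_k(x^*)b_{l'}$ if $k_l=k_{l'}=k$, and $\Gamma_{ll'}=0$ otherwise. Then $\Gamma$ is positive definite, and*
$$\Lambda(u)\sim C_0\,\frac{u\prod_j\lambda_{\ell(j)}^{1/2}}{\prod_{i\in S}\lambda_{k(i)}\prod_l\lambda_{k_l}^{1/2}}\,e^{-g(u)},\qquad 
C_0=\frac{(2\pi)^{(1-|S|)/2}\,|\det((e_i)_{i\in S},(b_l)_l)|}{t_0^{H_1+\dots+H_n}\sqrt{\det\Gamma}\ \prod_{i\in S}c_i}.$$

*(c) In the setting of (b), let $\mathcal T_u$ be the first ruin time. Given ruin, $\sqrt\lambda\,(\mathcal T_u/u-t_u)$ converges in law to $N(0,\mathsf t^\top\Gamma^{-1}\mathsf t)$. Here $\mathsf t_l$ is the time coordinate of $b_l$ if $k_l=\kappa$, and $\mathsf t_l=0$ otherwise.*

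Empty determinants equal $1$, and the variance in (c) may be zero. Formula (13) below evaluates $\Lambda(u)$ when some $c_i=0$.

### 2.4 When the hypotheses hold

Call the parameters *nontrivial* if $\Pi\ne\emptyset$ and no $t>0$ satisfies $\nu+\mu t\le0$. If $\Pi=\emptyset$ then $P(u)=0$, and if $\nu+\mu t<0$ for some $t>0$ then $P(u)\to1$.

**Theorem 2.** *Condition (R) holds in each of the following cases.*

- *(i) The columns of $A$ of the top level $m$ have rank $d$, and the segment $[\mu,\nu]$ misses $(-\infty,0]^d$.*
- *(ii) $A$ is arbitrary, and $(\mu,\nu)$ is nontrivial and lies outside a Lebesgue null set. Then all $c_i>0$, and at most one $\delta_i^*$ is zero.*
- *(iii) $A$ is the identity and $\mu,\nu>0$. Then all $c_i>0$.*

*In these cases, (T) holds for every local scale under any one of the following conditions.*

- *(α) $v_i\asymp v_j$ near $0$ for all $i,j$.*
- *(β) $\liminf_{t\to\infty}v_j(t)/t>0$ for $j$ in the critical level.*
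- *(γ) No column of $A$ has entries of both signs.*

*Finally, let the $Z_j$ be fBms with arbitrary indices, and fix any set of entries of $A$ to be zero. Then for almost every nontrivial $(A,\mu,\nu)$, (R) and the conclusions in (ii) hold, and (T) holds for every local scale.*

**The earlier theorems.** The models of [5] and [8] fall under (i) and (α). There $m=1$, $x_u=x^*$, and $w_i=c_iu^{1-2H}$ for $i\in S$. With $I=\{i:c_i>0\}$, formula (13) gives
$$\Lambda(u)\sim\text{const}\cdot u^{1-(1-H)(|I|+1)}e^{-g(u)}.$$
The first case of [8, Theorem 3.1] corresponds to $q=u^{2-1/H}$. The second corresponds to $q=u^{2H-1}$ and $W(s)=(c_i\delta_i^*)_i\,s$. The Brownian case corresponds to $q=1$.

### 2.5 Arbitrary Hurst indices

Let $v_j(t)=|t|^{2H_j}$. For $i\in S$ put $H^{[i]}=H_{(k(i))}$. The smallest of these numbers is $H_*$. Let $H'$ be the second smallest, counted with multiplicity, with $H'=\infty$ if $|S|=1$. Define
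$$\alpha=1+\sum_j(1-H_j)-2\sum_{i\in S}(1-H^{[i]})-\sum_l(1-H_{(k_l)}),$$
$$\theta=\max\Big\{1-2H',\ \max_{i\in S,\ a_{ij}\ne0}\frac{1-2H^{[i]}}{H_j}\Big\}.$$

For $i\in S$, let $\hat a_{ij}=c_ia_{ij}1\{1-2H^{[i]}=\theta H_j\}$. If $\theta>1-2H'$, put $\beta=0$. Otherwise put $\beta_i=c_i\delta_i^*1\{H^{[i]}=H'\}$ whenever $H^{[i]}\ge H'$, and determine the remaining coordinate, if there is one, by $\mathbf 1\cdot\beta=0$. Set
$$W(s)=\hat AZ(s)-\tfrac12\hat A\operatorname{diag}(|s|^{2H_j})\hat A^\top\mathbf 1+\beta s .$$
Let $\mathcal P_{2H}=\mathcal H(\sqrt2B_H(s)-|s|^{2H})$ be the classical Pickands constant.

**Theorem 3.** *Let $H_1,\dots,H_n\in(0,1)$ be arbitrary, and fix any set of entries of $A$ to be zero. For almost every nontrivial $(A,\mu,\nu)$,*
$$P(u)\sim C_0\,\mathcal H(W)\,u^{\alpha+\theta}e^{-g(u)},\qquad 0<\mathcal H(W)<\infty. \tag{2}$$
*If all $H_j\ge1/2$, this holds for every $A$ and almost every nontrivial $(\mu,\nu)$. The same is true for arbitrary indices and every $A$ satisfying (γ).*

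*If moreover $H_*>1/2$, there are three regimes.*

- *If $2H'+1/H_*>3$, then $\theta=1/H_*-2$ and $\mathcal H(W)=\mathcal P_{2H_*}\big(|z^*_{(\kappa)}|/(\sqrt2\,t_0^{2H_*})\big)^{1/H_*}$.*
- *If $2H'+1/H_*<3$, then $\theta=1-2H'$ and $\mathcal H(W)=\sum_i\beta_i^+$.*
- *If $2H'+1/H_*=3$, the two values of $\theta$ agree, and $W$ has both a Gaussian part and a linear drift.*

**Example.** Let $d=n=2$, $A=\mathrm{Id}$, $\mu,\nu>0$ and $0<H_1<H_2<1$. Then
$$t_0=\frac{H_1\nu_1}{(1-H_1)\mu_1},\qquad z^*=\nu+\mu t_0,\qquad c_i=\frac{z_i^*}{t_0^{2H_i}},\qquad g(u)=\min_{t>0}\sum_{i=1}^2\frac{u^{2-2H_i}(\nu_i+\mu_it)^2}{2t^{2H_i}} .$$
If $\delta_2^*=H_2z_2^*/t_0-\mu_2\ne0$, then
$$P(u)\sim\frac{t_0^{2H_1+H_2+1}\,u^{2H_1+H_2-2}e^{-g(u)}}{\sqrt{2\pi H_1(1-H_1)}\,(z_1^*)^2z_2^*}\times
\begin{cases}\mathcal P_{2H_1}(c_1/\sqrt2)^{1/H_1}u^{1/H_1-2},&2H_2+1/H_1>3,\\ c_2|\delta_2^*|\,u^{1-2H_2},&2H_2+1/H_1<3.\end{cases}$$
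For instance, $(H_1,H_2)=(0.7,0.75)$ and $(0.7,0.9)$ lie in different regimes, although they have the same logarithmic asymptotics.

## 3. Preliminaries

Potter's bounds and the subadditivity of $\sigma_j$ give $\gamma\in(0,1)$ such that
$$\begin{aligned}
v_j(s)/v_j(t)&\le C(s/t)^\gamma &&(0<s\le t),\\
v_j(t)/v_j(s)&\le C(t/s)^{2-\gamma} &&(1\le s\le t),\\
v_j(s)&\ge cs^2 &&(0<s\le1).
\end{aligned}\tag{3}$$
In particular $cu^\gamma\le\lambda_k\le Cu^2$. Dudley's entropy bound gives $\mathbb E\sup_{|s|\le t}|Z_j(s)|\le C\sigma_j(t)$.

We use the Borell–TIS inequality in the following form. If $Y$ is a bounded centred Gaussian vector process whose unit projections all have variance at most $\sigma^2$, then
$$\mathbb P(\sup|Y|>\mathbb E\sup|Y|+r)\le e^{-r^2/(2\sigma^2)} .$$

For a tangent process $W$, put
$$\mathcal H(W,T)=\int e^{-\mathbf 1\cdot y}\,\mathbb P(\exists s\in[0,T]:y+W(s)>0)\,dy .$$
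This is at most $\mathbb E\exp(\sum_i\sup_{[0,T]}W_i)$, hence finite.

Neither $\mathcal H(W)$ nor $\mathcal H(W,T)$ changes if we delete identically zero coordinates of $W$. Nor do they change if "$>$" is replaced by "$\ge$": use Fubini for the first, and a small shift of $y$ for the second. Also $\mathcal H(W(q\,\cdot))=q\mathcal H(W)$.

The next lemma is a vector version, with drift, of representations in [6, 11]. The shift invariance in its proof is the Brown–Resnick stationarity studied in [15].

**Lemma 4.** *We have $\mathcal H(W)=\inf_T\mathcal H(W,T)/T=\lim_{T\to\infty}\mathcal H(W,T)/T$. If $W(s)=\beta s$ with $\beta\neq0$, then $\mathcal H(W)=\sum_i\beta_i^+$.*

*Proof.* The variable $e^{\mathbf 1\cdot W(a)}$ has mean one. Tilting by it adds $\frac12(R(a+s)-R(a)-R(s))\mathbf 1$ to the mean of $W(a+s)-W(a)$. Under the tilt, this increment process therefore has the law of $W$.

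The substitution $y'=y+W(a)$ now shows that the image of $e^{-\mathbf 1\cdot y}dy\otimes\mathbb P$ under $y+W(\cdot)$ is invariant under time shifts.

Let $\mathcal L[a,b]=\int_a^b1\{\mathcal E+W(s)>0\}ds$. A continuous path enters the open orthant during $[0,T]$ exactly when its sojourn time there is positive. Write the indicator of this event as the sojourn time divided by itself, and use shift invariance. This gives
$$\mathcal H(W,T)=\int_0^T\mathbb E\,\mathcal L[-a,T-a]^{-1}\,da .$$
Hence, for $T\ge2T_0$,
$$T\mathcal H(W)\le\mathcal H(W,T)\le2\mathcal H(W,T_0)+T\,\mathbb E\,\mathcal L[-T_0,T_0]^{-1}.$$
The last expectation is at most $\mathcal H(W,T_0)/T_0<\infty$, and it decreases to $\mathcal H(W)$ as $T_0\to\infty$. This proves the first claim.

If $W(s)=\beta s$, the total sojourn time is a sum of two independent exponentials of rate $\sum_i\beta_i^+$. The mean of its reciprocal equals that rate. ∎

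## 4. The variational problem

Moving from $x^*$ in a direction $h\in E_k$ does not change $f_l$ for $l<k$. Indeed, either $z_{(l)}$ stays zero, or both $z_{(l)}$ and $t$ stay fixed. Lexicographic minimality therefore gives
$$h\in E_k,\ M_Sh\ge0\quad\Longrightarrow\quad\nabla f_k(x^*)\cdot h\ge0, \tag{4}$$
with equality if $M_Sh=0$. So $c_i\ge0$, and $c_i$ does not depend on the choice of $e_i$.

Put $\phi=f_\kappa(x^*)$. The inequality $\nabla f_\kappa(x^*)\cdot(x-x^*)\ge0$ reads
$$z^*_{(\kappa)}\cdot z_{(\kappa)}\ge|z^*_{(\kappa)}|^2(1-H_*+H_*t/t_0). \tag{5}$$
By Cauchy–Schwarz and the strict concavity of $t^{H_*}$,
$$\text{(5) and } f_\kappa(x)\le\phi\quad\Longrightarrow\quad(z_{(\kappa)},t)=(z^*_{(\kappa)},t_0). \tag{6}$$

Let $D_u$ be the diagonal matrix that multiplies coordinates of level $k$ by $\sqrt{\lambda_k}$, and put $\|h\|=|D_uh|$. In the normalised coordinates $p=(\zeta,t)=D_ux/\sqrt\lambda$, write $F_u(x)=\lambda\Phi_u(p)$. By our assumptions and (3),
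$$\Phi_u\to\Phi(p):=\sum_j\frac{\zeta_j^2}{2t^{2H_j}}\ \text{ in }C^2_{\rm loc},\qquad\Phi_u(p)\ge\frac{c|\zeta|^2}{\max(t^\gamma,t^{2-\gamma})}. \tag{7}$$
Let $p^*$ be $x^*$ with all coordinates outside level $\kappa$ set to zero. Then $\Phi(p^*)=\phi$ and $\nabla\Phi(p^*)=\nabla f_\kappa(x^*)$. The matrix $Q=\nabla^2\Phi(p^*)$ is block diagonal by levels.

**Lemma 5.** *Assume (R). The following hold for large $u$.*

*(i) On $\Pi$ we have $|\zeta|\ge c(1+t)$. For every $\varepsilon>0$ there is $\varepsilon'>0$ such that $\Phi_u(p)\ge\phi+\varepsilon'$ whenever $x\in\Pi$ and $|p-p^*|\ge\varepsilon$.*

*(ii) A minimiser $x_u$ exists. We have $g(u)\sim\lambda\phi$, $p_u:=D_ux_u/\sqrt\lambda\to p^*$, and $x_u\to x^*$.*

*(iii) We have $w_i=0$ for $i\notin S$, and $uw_i=(c_i+o(1))\lambda_{k(i)}$ for $i\in S$. With $\eta=A^\top w$,*
$$\eta_j=\frac{uz_{u,j}}{v_j(ut_u)},\qquad |\eta_j|\sigma_j(u)\le C\sqrt\lambda,\qquad|w|\asymp|\eta_{(\kappa)}|\asymp\frac\lambda u,\qquad w\cdot\delta_u=0,\qquad\delta_u\to\delta^* .$$

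*(iv) If $\varepsilon$ is small and $\|h\|\le2\varepsilon\sqrt\lambda$, then, with $a=\nabla F_u(x_u)\cdot h$,*
$$F_u(x_u+h)-g(u)\ge a-|a|/2+c\|h\|^2 .$$

*Proof.* (i) For $x\in\Pi$ write $x-x^*=\sum_{i\in S}\rho_i(x)e_i+h$ with $h\in\ker M_S$. Each $e_i$ lies in $E_\kappa$, so $\nabla f_\kappa(x^*)\cdot e_i\ge0$ by (4).

By (4) again, $\nabla f_\kappa(x^*)$ annihilates $\ker M_S\cap E_\kappa$. Hence $|\nabla f_\kappa(x^*)\cdot h|\le C\sum_{k<\kappa}|h_{(k)}|$. Since $h_{(k)}=z_{(k)}$ for $k<\kappa$,
$$\nabla f_\kappa(x^*)\cdot(x-x^*)\ge-C\sum_{k<\kappa}|z_{(k)}|\ge-o(1)|\zeta|$$
uniformly on $\Pi$. In view of (5), this gives $|\zeta|\ge c(1+t)$.

Now take points of $\Pi$ with $\limsup_u\Phi_u(p)\le\phi$. By (7), their normalised coordinates stay in a compact subset of $\mathbb R^n\times(0,\infty)$. Every limit point satisfies (5) and $\Phi\le\phi$, so it equals $p^*$ by (6). This proves (i).

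(ii) By (i) and (7), $F_u$ is coercive on $\Pi$. Also $F_u(x^*)\sim\lambda\phi$. So $x_u$ exists, $p_u\to p^*$, and $g(u)\sim\lambda\phi$. In particular, the coordinates of $x_u$ of level at most $\kappa$ converge to those of $x^*$.

Suppose $x_u\not\to x^*$. Pass to a subsequence on which the active set at $x_u$ is constant, $|x_u-x^*|^{-1}\to r\in[0,\infty)$, and $(x_u-x^*)/|x_u-x^*|\to h$. Then $h\in E_k\setminus E_{k+1}$ for some $k>\kappa$, and $M_Sh\ge0$. By (4), $z^*_{(k)}\cdot h_{(k)}\ge0$.

If $i$ is active at $x_u$, then $M_i(x_u-x^*)\le0$, so $M_ih\le0$. Thus $-h$ is a feasible direction at $x_u$, and $\nabla F_u(x_u)\cdot h\le0$. Divide by $\lambda_k|x_u-x^*|$ and let $u\to\infty$. We get
$$r\,z^*_{(k)}\cdot h_{(k)}+|h_{(k)}|^2\le0,$$
which contradicts $h_{(k)}\ne0$.

(iii) By (ii), only constraints in $S$ can be active at $x_u$, so (1) has a unique solution $w$. We have
$$\partial_{z_j}F_u(x_u)=\lambda_{\ell(j)}\big(z_j^*t_0^{-2H_j}+o(1)\big),\qquad\partial_tF_u(x_u)=\lambda\big(\partial_tf_\kappa(x^*)+o(1)\big).$$
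Hence $uw_i=\nabla F_u(x_u)\cdot e_i=(c_i+o(1))\lambda_{k(i)}$.

The $z$-coordinates of (1) give the formula for $\eta$. It implies $\delta_u\to\delta^*$ and
$$c\lambda/u\le|\eta_{(\kappa)}|\le C|w|\le C\lambda/u .$$
It also gives $g(u)=\frac12\sum_j\eta_j^2v_j(ut_u)$, hence the bound on $|\eta_j|\sigma_j(u)$. The $t$-coordinate of (1) reads $w\cdot\mu=\frac12\sum_j\eta_j^2v_j'(ut_u)$, which is $w\cdot\delta_u=0$.

(iv) Let $h\perp\nabla\Phi(p^*)$ have time coordinate $rt_0$. A direct computation gives
$$h^\top Qh=\sum_{\ell(j)\ne\kappa}\frac{h_j^2}{t_0^{2H_j}}+\frac{|h_{(\kappa)}-H_*rz^*_{(\kappa)}|^2+H_*(1-H_*)r^2|z^*_{(\kappa)}|^2}{t_0^{2H_*}}. \tag{8}$$
So $Q$ is positive definite on this hyperplane. Consequently $Q+C\nabla\Phi(p^*)\nabla\Phi(p^*)^\top$ is positive definite for some $C$.

By (7) and Taylor's formula, for small $\varepsilon$ and $\|h\|\le2\varepsilon\sqrt\lambda$,
$$F_u(x_u+h)-g(u)\ge a-Ca^2/\lambda+c\|h\|^2 .$$
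Since $|a|\le C\sqrt\lambda\,\|h\|\le C\varepsilon\lambda$, the claim follows. ∎

## 5. Localisation and the mean sojourn time

Let $\mathcal N(\varepsilon)=\{x:\|x-x_u\|\le\varepsilon\sqrt\lambda\}$.

**Lemma 6.** *For every $\varepsilon>0$ there is $c>0$ such that, for large $u$,*
$$\mathbb P\big(\exists t>0:x(t)\in\Pi\setminus\mathcal N(\varepsilon)\big)+\int_0^\infty\mathbb P\big(x(t)\in\Pi\setminus\mathcal N(\varepsilon)\big)dt\le e^{-g(u)-c\lambda}.$$

*Proof.* Put $Y(t)=(Z_j(ut)/\sigma_j(u))_j$ and $\tilde Z(t)=(Z_j(ut)/\sigma_j(ut))_j$. Then $\tilde Z(t)$ is standard normal, and $F_u(x(t))=|\tilde Z(t)|^2/2$. By Lemma 5(i), (ii) and (7), the event $x(t)\in\Pi\setminus\mathcal N(\varepsilon)$ implies
$$|Y(t)|\ge c\sqrt\lambda\,(1+t),\qquad\tfrac12|\tilde Z(t)|^2\ge\lambda\max(\phi+\varepsilon',ct^\gamma).$$
Since $g(u)\sim\lambda\phi$, the second inequality and the chi-square tail give the bound on the integral.

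For $t_1\ge1$ we have $\mathbb E\sup_{t\le t_1}|Y(t)|\le Ct_1^{1-\gamma/2}$. Summing over dyadic $t_1$ gives $\mathbb E\sup_{t>0}|Y(t)|/(1+t)\le C$.

Outside $[1/t_1,t_1]$, the coordinates of $Y(t)/(1+t)$ have variance at most $Ct_1^{-\gamma}$. For a large fixed $t_1$, Borell–TIS bounds the contribution of these times by $e^{-2\phi\lambda}$.

On $[1/t_1,t_1]$, the expected supremum of $|\tilde Z|$ is bounded. Borell–TIS bounds the contribution of these times by $e^{-(\phi+\varepsilon'-o(1))\lambda}$. ∎

It suffices to prove Theorem 1 along a subsequence of any given sequence $u\to\infty$. We may therefore assume that, for $i\in S$,
$$uw_i/\sqrt{\lambda_{k(i)}}\to\omega_i\in[0,\infty],\qquad\sqrt{\lambda_{k(i)}}\,\rho_i(x_u)\to r_i\in[0,\infty].$$
Let $I=\{i\in S:\omega_i=\infty\}$ and $K=S\setminus I$. For $i\in I$ we have $\rho_i(x_u)=0$. For $i\in K$ we have $c_i=0$, so $M_i$ vanishes on $E_{k(i)+1}$ by (R).

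Take an adapted basis $(b_l)$ of $\ker M_I$, and introduce coordinates $(y,\xi)\in\mathbb R^I\times\mathbb R^N$ by
$$x=x_u+\sum_{i\in I}\frac{y_i}{uw_i}e_i+\sum_l\frac{\xi_l}{\sqrt{\lambda_{k_l}}}b_l .$$
Let $\hat b_l$ be the projection of $b_l$ onto the coordinates of level $k_l$. These vectors are linearly independent. With $\hat\xi=\sum_l\xi_l\hat b_l$, we have, uniformly in $(y,\xi)$,
$$D_u(x-x_u)=\hat\xi+o(1)(|y|+|\xi|). \tag{9}$$

For $i\in K$ put $\pi_i(\xi)=\sum_{k_l=k(i)}\xi_lM_ib_l$. Then
$$\sqrt{\lambda_{k(i)}}\,\rho_i(x)\to r_i+\pi_i(\xi). \tag{10}$$
The forms $\pi_i$ are linearly independent. Indeed, for $i\in K$ we have $e_i\in\ker M_I\cap E_{k(i)}$. Expand $e_i$ in the basis and keep only the coefficients with $k_l=k(i)$. The resulting $\xi$ has $\pi_{i'}(\xi)=1\{i'=i\}$ for all $i'\in K$. Hence
$$\Omega=\{\xi:r_i+\pi_i(\xi)>0\text{ for all }i\in K\}$$
is a nonempty open polyhedron.

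Put $\bar y=u\operatorname{diag}(w)\rho(x)\in\mathbb R^d$. By (1), $\nabla F_u(x_u)\cdot(x-x_u)=\mathbf 1\cdot\bar y$. We have $\bar y_I=y$, and $\bar y_i=0$ for $i\notin S$. For $i\in K$ we have $\bar y_i=uw_iM_i(x-x_u)\to\omega_i\pi_i(\xi)$ and $|\bar y_i|\le C|\xi|$.

Write the occupation measure in the new coordinates as
$$u\,\mathbb P(Z(ut)/u\in dz)\,dt=\Theta_u\,\psi_u(y,\xi)\,dy\,d\xi,$$
where
$$\Theta_u=ue^{-g(u)}\,|\det((e_i)_{i\in I},(b_l)_l)|\prod_j\Big(\frac{\lambda_{\ell(j)}}{2\pi t_0^{2H_j}}\Big)^{1/2}\prod_{i\in I}\frac1{uw_i}\prod_l\lambda_{k_l}^{-1/2}.$$
Taylor's formula and (9) give the pointwise limit
$$\psi_u(y,\xi)\to e^{-\mathbf 1\cdot y}\psi(\xi),\qquad\psi(\xi)=\exp\Big(-\sum_{i\in K}\omega_i\pi_i(\xi)-\tfrac12\hat\xi^\top Q\hat\xi\Big). \tag{11}$$

Let $B=1+\|x-x_u\|$, and let $y^-$ be the negative part of $y$. On $\mathcal N(2\varepsilon)$, Lemma 5(iv) gives
$$\psi_u\le C\exp\big(-\tfrac12|y|_1+2|y^-|_1+C|\xi|-cB^2\big).$$
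By (9), $|\xi|\le CB+o(1)|y|$. Therefore, on $\mathcal N(2\varepsilon)$,
$$e^{B-2|y^-|_1}\,\psi_u(y,\xi)\le Ce^{-|y|_1/4-|\xi|}. \tag{12}$$

For fixed $(y,\xi)$ we have $x\to x^*$. So $1\{\rho(x)>0\}\to1\{y>0,\ \xi\in\Omega\}$ almost everywhere. Also $\Theta_u\ge u^{-C}e^{-g(u)}$, so the errors in Lemma 6 are negligible. Dominated convergence gives
$$\Lambda(u)\sim\Theta_u\int_\Omega\psi(\xi)\,d\xi. \tag{13}$$

If all $c_i>0$, then $I=S$, $\Omega=\mathbb R^N$, and $\hat\xi^\top Q\hat\xi=\xi^\top\Gamma\xi$. By (4), $\hat\xi\perp\nabla\Phi(p^*)$, so $\Gamma$ is positive definite by (8). Together with Lemma 5(iii), this proves Theorem 1(b).

## 6. The process near a ruin time

Assume (T) from now on. We first note that
$$q=o(u/\sqrt\lambda). \tag{14}$$
Indeed, $V(q)=\sum_j\eta_j^2v_j(q)\le C$. By Lemma 5(iii), some $j$ of level $\kappa$ has $v_j(q)/v_j(u)\le C/\lambda$. By (3), either $q\le1$ or $(q/u)^{2-\gamma}\le C/\lambda$. Both imply (14).

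Put $\bar W_u(s)=W_u(qs)$. Its centred part has stationary increments, and its total variance is $U(qs)\le C|s|^\gamma$ for $|s|\le1$. So the centred parts are tight, and their covariances are locally equicontinuous.

Along a further subsequence, $\bar W_u$ therefore converges in law, locally uniformly, to a tangent process $W$ with drift $\beta=\lim q\beta_u$. By Dudley's bound and Borell–TIS, each exponential moment of $\sup_{|s|\le T}|\bar W_u(s)|$ is bounded in $u$.

The coordinates of $W$ outside $I$ vanish. For $i\in K$ we have $w_i\le C/\sigma_j(u)$ whenever $a_{ij}\ne0$, so $w_i^2\Sigma_{ii}(q)\to0$. Also $w_iq\le Cq\sqrt\lambda/u\to0$.

For $x=(z,t)\in\mathcal N(2\varepsilon)$ and $|qs|\le\varepsilon u$, let $W_{u,x}$ be the process
$$s\mapsto\operatorname{diag}(w)\big(X(ut+qs)-X(ut)-\mu qs\big)\quad\text{conditioned on }Z(ut)=uz .$$
Under this conditioning, ruin at time $ut+qs$ implies $\bar y+W_{u,x}(s)\ge0$.

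**The conditional law.** Let $|\tau|\le\varepsilon u$, and put $\chi_j(\tau)=\frac12(v_j(ut+\tau)-v_j(ut)-v_j(\tau))$. By Gaussian regression, the conditioned increment of $Z_j$ has the law of
$$Z_j(ut+\tau)-Z_j(ut)+\big(uz_j-Z_j(ut)\big)\frac{\chi_j(\tau)}{v_j(ut)}. \tag{15}$$

Put $\vartheta=((1+|\tau|)/u)^{\gamma/2}$. By (3),
$$\sigma_j(\tau)\le C\vartheta\sigma_j(u),\qquad\sigma_j(u)|\tau|/u\le C\vartheta\sigma_j(\tau).$$
We also have $|t-t_u|\le B/\sqrt\lambda$ and $u|z_j-z_{u,j}|\le CB\sigma_j(u)$. Using the assumptions on $v_j'$ and $v_j''$, and $|\eta_j|\sigma_j(u)\le C\sqrt\lambda$, we obtain
$$|\chi_j(\tau)|\le C\vartheta\sigma_j(\tau)\sigma_j(u),\qquad\Big|\frac{uz_j}{v_j(ut)}-\eta_j\Big|\le\frac{CB}{\sigma_j(u)},$$
$$|v_j(ut+\tau)-v_j(ut)-v_j'(ut_u)\tau|\le Cv_j(u)\frac{|\tau|}u\Big(\frac{|\tau|}u+\frac B{\sqrt\lambda}\Big).$$
Hence the mean of (15) is
$$\tfrac12\eta_j\big(v_j'(ut_u)\tau-v_j(\tau)\big)+\mathrm{err}_j,\qquad|\mathrm{err}_j|\le C_1B\vartheta\sigma_j(\tau)+C_1\vartheta^2|\eta_j|v_j(\tau). \tag{16}$$
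The constant $C_1$ does not depend on $x$, nor on $\varepsilon\le t_0/10$. We now fix $\varepsilon$ so small that Lemma 5(iv) applies and $C_1\vartheta^2\le1/4$ for large $u$.

For $|\tau|\le Tq$, the numbers $w_i|a_{ij}|\sigma_j(\tau)$ and $|\eta_j|\sigma_j(\tau)$ are bounded, and $\vartheta\to0$. So (15) and (16) give a coupling in which
$$\sup_{|s|\le T}|W_{u,x}(s)-\bar W_u(s)|\le o(1)\,\big(B+|\tilde Z(t)|\big).$$
Here $o(1)$ is deterministic and uniform in $x$. Consequently
$$W_{u,x}\Rightarrow W\ \text{ for fixed }(y,\xi),\qquad\mathbb E\exp\Big(2\sup_{[0,T]}|W_{u,x}|_1\Big)\le C_Te^{B}. \tag{17}$$

The same formulas control the constraints in $K$. For fixed $(y,\xi)$ and $i\in K$, the conditioned increments of $X_i(\tau)-\mu_i\tau$ over time at most $Tq$ are uniformly
$$O_{\mathbb P}\Big(q+\sum_j|a_{ij}|\sigma_j(Tq)\Big)=o_{\mathbb P}\big(u/\sqrt{\lambda_{k(i)}}\big). \tag{18}$$

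**Lemma 7 (no late returns).** *For every $B_0$ there are $c,s_0>0$ such that, for large $u$, $B\le B_0$, any vector $\bar y$ with $|\bar y|\le B_0$, and $s_0\le|s|\le\varepsilon u/q$,*
$$\mathbb P(\bar y+W_{u,x}(s)\ge0)\le e^{-c|s|^{\gamma/2}} .$$
*The same bound holds for $\bar W_u$ and all $|s|\ge s_0$.*

*Proof.* Write $V=V(qs)$ and $U=U(qs)$. By (16) and $w\cdot\delta_u=0$, the Gaussian variable $\mathbf 1\cdot W_{u,x}(s)$ has mean at most $-V/4+C\sqrt V$. Its variance is at most $V$. This proves the bound when $V\ge|s|^{\gamma/2}$.

By (3), $V\ge cV(q)|s|^\gamma$. Along our subsequence $V(q)$ converges, so we are done unless $V(q)\to0$.

In that case $\beta\ne0$ by (T), and so $q|w|\ge c$. It follows that $q>1$ for large $u$, because $q\le1$ would give $V(q)\ge c|\eta|^2q^2\ge c$. Hence $U\le C|s|^{2-\gamma}$ by (3).

Since $\mathbf 1\cdot\beta=0$, for each sign of $s$ there is an $i$ with $q\beta_{u,i}s\le-c|s|$. Suppose $V<|s|^{\gamma/2}$. By (16), the $i$-th coordinate of $W_{u,x}(s)$ has mean at most
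$$-c|s|+C\sqrt U\,(1+\sqrt V)\le-c|s|+C|s|^{1-\gamma/4}.$$
Its variance is at most $C|s|^{2-\gamma}$. This gives the bound $e^{-c|s|^\gamma}$.

For $\bar W_u$, repeat the argument with $\mathrm{err}_j=0$. ∎

Letting $u\to\infty$ in Lemma 7 shows that $\mathcal E+W$ spends a finite time in the open orthant almost surely. With Lemma 4, this gives $0<\mathcal H(W)<\infty$.

## 7. Proof of Theorem 1(a) and (c)

**Lower bound.** Let $L$ be the Lebesgue measure of the set of ruin times within distance $\varepsilon u/2$ of $ut_u$. Writing $1\{L>0\}=L/L$ and conditioning gives
$$P(u)\ge\mathbb P(L>0)\ge\frac{\Theta_u}q\int_{\mathcal N(\varepsilon/2)}1\{\rho(x)>0\}\,\mathbb E\big[q/L\mid x(t)=x\big]\,\psi_u\,dy\,d\xi. \tag{19}$$

Fix $y>0$ and $\xi\in\Omega$. Under the conditioning,
$$L/q\le\int_{-T}^T1\{y+(W_{u,x})_I(s)\ge0\}\,ds+L_T',$$
where $\lim_{T\to\infty}\limsup_u\mathbb EL'_T=0$ by Lemma 7.

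The integral is an upper semicontinuous functional of the path. Put $\mathcal L(y)=\int_{\mathbb R}1\{y+W_I(s)\ge0\}ds$. By (17), for every $a>0$,
$$\liminf_u\mathbb E[q/L\mid x(t)=x]\ge\mathbb E\,(\mathcal L(y)+a)^{-1}-a^{-1}\limsup_u\mathbb P(L'_T>a).$$
Let $T\to\infty$ and then $a\to0$. The right side tends to $\mathbb E\,\mathcal L(y)^{-1}$. Fatou's lemma and (11) now give
$$\liminf_u\frac{qP(u)}{\Theta_u}\ge\mathcal H(W)\int_\Omega\psi. \tag{20}$$

**Upper bound.** Fix $T>0$. Let $\mathcal A_t$ be the event that, for some $s\in[0,T]$, the point $x(t+qs/u)$ lies in $\mathcal N(\varepsilon)$ and satisfies $\rho>0$.

If ruin occurs at a point of $\mathcal N(\varepsilon)$, then $\mathcal A_t$ holds for all $t$ in an interval of length $Tq/u$. By Lemma 6 and (14),
$$P(u)\le\frac u{Tq}\int_{|t-t_u|\le2\varepsilon}\mathbb P(\mathcal A_t)\,dt+o(\Theta_u/q).$$

On $\mathcal A_t\cap\{x(t)\notin\mathcal N(2\varepsilon)\}$, some $Z_j$ moves by at least $c\sqrt\lambda\,\sigma_j(u)$ during $[ut,ut+Tq]$. Since $\sigma_j(Tq)=o(\sigma_j(u))$, Borell–TIS shows that this has probability $O(e^{-C\lambda})$ for every $C$. Hence
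$$\frac{qP(u)}{\Theta_u}\le\frac1T\int_{\mathcal N(2\varepsilon)}\mathbb P(\mathcal A_t\mid x(t)=x)\,\psi_u\,dy\,d\xi+o(1). \tag{21}$$

On $\mathcal A_t$ we have $\sup_{[0,T]}|W_{u,x}|_1\ge|y^-|_1$. By (17), the conditional probability in (21) is at most $C_Te^{B-2|y^-|_1}$. So (12) dominates the integrand.

For fixed $(y,\xi)$, (10), (17), (18) and the portmanteau theorem give
$$\limsup_u\mathbb P(\mathcal A_t\mid x(t)=x)\le1_{\overline\Omega}(\xi)\,\mathbb P(\exists s\in[0,T]:y+W_I(s)\ge0).$$
By the reverse Fatou lemma,
$$\limsup_u\frac{qP(u)}{\Theta_u}\le\frac{\mathcal H(W,T)}T\int_\Omega\psi .$$
Let $T\to\infty$ and use Lemma 4. Together with (20) and (13), this gives
$$P(u)\sim q^{-1}\mathcal H(W)\Lambda(u).$$

**The constant.** It remains to show that $q\mathcal H(W_u)=\mathcal H(\bar W_u)\to\mathcal H(W)$. Lemma 4 and the exponential moment bound give
$$\limsup_u\mathcal H(\bar W_u)\le\limsup_u\mathcal H(\bar W_u,T)/T\le\mathcal H(W,T)/T$$
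for every $T$. Hence $\limsup_u\mathcal H(\bar W_u)\le\mathcal H(W)$.

For the reverse inequality, condition on $\mathcal E$ and apply the argument following (19) to the sojourn time of $\mathcal E+\bar W_u$, using the second part of Lemma 7. This gives $\liminf_u\mathcal H(\bar W_u)\ge\mathcal H(W)$, and (a) is proved.

**The ruin time.** Fix $r\ne0$, and consider ruin before time $u(t_u+r/\sqrt\lambda)$. Both (19) and (21) hold for this event, with the integrals restricted to $\sqrt\lambda\,(t-t_u)<r$.

By (9), $\sqrt\lambda\,(t-t_u)\to\mathsf t\cdot\xi$. In the setting of (b), $\psi$ is proportional to the density of $N(0,\Gamma^{-1})$. So the conditional probability of this event given ruin tends to $\mathbb P(\mathsf t\cdot\xi<r)$ with $\xi\sim N(0,\Gamma^{-1})$. This proves (c). ∎

## 8. Proof of Theorem 2

**Existence of a dominating point.** The parameters are nontrivial in all three cases. Let $\kappa\le m$ be the largest $k$ such that $\Pi\cap\{z_{(l)}=0\text{ for all }l<k\}$ is nonempty, and call this set $\Pi'$. Define the polyhedral cones
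$$\mathcal D_k=\{Az-y:\ y\ge0,\ z_{(l)}=0\text{ for all }l\le k\}.$$
By the maximality of $\kappa$, the ray $\{\nu+\mu t:t>0\}$ misses $\mathcal D_\kappa$.

We claim that the whole segment $[\mu,\nu]$ misses $\mathcal D_\kappa$.

- In case (i), $\kappa=m$ and $\mathcal D_m=(-\infty,0]^d$, so this is assumed.
- In case (ii), discard the null set on which $\mu$ or $\nu$ lies on the boundary of some $\mathcal D_k$. Neither can be an interior point of $\mathcal D_\kappa$, since the ray would then meet it.
- In case (iii), $\kappa=1$ and the claim is clear.

Therefore $\operatorname{dist}(\nu+\mu t,\mathcal D_\kappa)\ge c(1+t)$, and so $|z_{(\kappa)}|\ge c(1+t)$ on $\Pi'$. Projections of polyhedra are closed, so $f_\kappa$ attains its minimum on $\Pi'$. The minimising pair $(z_{(\kappa)},t)$ is unique, because the sublevel sets are strictly convex. Fix this pair and minimise $|z_{(\kappa+1)}|,\dots,|z_{(m)}|$ successively. The result is a dominating point.

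**Cases (i) and (iii).** In case (i), the rows of $M$ are independent, $k(i)=m=\kappa$, and $E_{m+1}=\{0\}$. In case (iii), $z^*=\nu+\mu t_0$, $k(i)=\ell(i)$, and $c_i=z_i^*t_0^{-2H_i}>0$. So (R) holds in both cases.

**Case (ii).** If the rows of $M_S$ are dependent, then $\nu_S$ lies in the range of $M_S$, which is a proper subspace. This happens only on a null set.

Suppose next that $c_i=0$, and let $S'=S\setminus\{i\}$. We claim that
$$\nabla f_k(x^*)\cdot h=0\quad\text{for all }k\text{ and all }h\in\ker M_{S'}\cap E_k .$$
If $M_ih=0$, this follows from (4). Otherwise $k\le k(i)$, so $\nabla f_k(x^*)\cdot e_i=0$. Then apply (4) to $h-(M_ih)e_i\in\ker M_S\cap E_k$.

Now let $h\in\ker M_{S'}$ lie in $E_k\setminus E_{k+1}$, and suppose $x^*+h$ has positive time coordinate. Then $f_l(x^*+h)=f_l(x^*)$ for $l<k$, and $f_k(x^*+h)>f_k(x^*)$. The strict inequality is obvious for $k<\kappa$. It follows from (6) for $k=\kappa$, and from orthogonality for $k>\kappa$.

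So $x^*$ is the unique lexicographic minimiser on $\{M_{S'}x=\nu_{S'},\ t>0\}$. Hence $\nu_i=M_ix^*$ is determined by $\mu$ and $\nu_{S'}$. There are finitely many pairs $(S,i)$, so by Fubini this happens only on a null set.

Finally, put $\bar\nu=\nu+\mu t_0$. By (4), $z^*$ solves the linear system
$$A_Sz=\bar\nu_S,\qquad z_{(k)}\cdot h_{(k)}=0\ \text{ for all }k\text{ and all }h\in\ker A_S\text{ vanishing below level }k .$$
The homogeneous system has only the zero solution, as one sees by taking $h=z$. So $z^*$ is one of finitely many linear functions of $\bar\nu$.

If $\delta^*_i=\delta^*_{i'}=0$ with $i\ne i'$, then $\mu_i$ and $\mu_{i'}$ are smooth functions of $(t_0,\bar\nu)$. Thus $(\mu,\nu)$ lies in one of finitely many smooth images of a space of dimension $2d-1$. These are null sets.

**Condition (T).** Suppose that $V(q)+q|\beta_u|\to0$ along a sequence. Then $U(q)\asymp1$. Under (γ), which includes case (iii), we have $V\ge U$, a contradiction.

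In general, Lemma 5(iii) gives an index $j_*$ of level $\kappa$ with
$$V(q)\ge c|w|^2v_{j_*}(q),\qquad U(q)\le C|w|^2\max_jv_j(q). \tag{22}$$
So along a subsequence, either $q\to\infty$ or $q\to0$.

*Suppose $q\to\infty$.* In case (i), this contradicts (22), because $\kappa=m$.

In case (ii), $v_j(q)=o(q^2)$ gives $q|w|\to\infty$. Since $q|\beta_u|\to0$, we get $\delta_i^*=0$ whenever $k(i)=\kappa$. So there is exactly one such index $i_*$, and all other $\delta_i^*$ are nonzero. Thus $qw_i\to0$, and hence $w_i^2\Sigma_{ii}(q)\to0$, for $i\ne i_*$. Then $V(q)=U(q)+o(1)$, a contradiction.

*Suppose $q\to0$.* Under (α), this contradicts (22). Under (β), $w$ is bounded, so $U(q)\to0$, again a contradiction.

It remains to exclude $q\to0$ for fBms and almost every $A$. A column $j$ of level at least $\kappa$ has $v_j(q)\le v_{j_*}(q)$. By (22), it contributes $O(V(q))$ to $U(q)$.

A column $j$ of level below $\kappa$ does not affect $\Pi'$, $x^*$, $S$, $k(i)$ or $c_i$. If it vanishes on $S$, it contributes nothing to $U$. Otherwise let $k$ be the least $k(i)$ among $i\in S$ with $a_{ij}\ne0$. Then
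$$\eta_j=\Big(\sum_{k(i)=k}c_ia_{ij}+o(1)\Big)\frac{\lambda_k}u .$$
For almost all values of the free entries of this column, the sum is nonzero. In that case $\sum_iw_i^2a_{ij}^2=O(\eta_j^2)$. By Fubini, $U(q)=O(V(q))$ outside a null set of parameters that does not depend on $q$. This is the required contradiction. ∎

## 9. Proof of Theorem 3

By Theorem 2, (R) and (T) hold, all $c_i>0$, and at most one $\delta_i^*$ vanishes. These are the only properties used below. By Lemma 5(iii), $w_i\sim c_iu^{1-2H^{[i]}}$ for $i\in S$, and $\min_iH^{[i]}=H_*$.

If $|S|=1$, then $\beta_u=0$. Otherwise we claim that $u^{2H'-1}\beta_u$ converges to a nonzero vector.

- If $H'=H_*$, at least two indices have $H^{[i]}=H_*$, and one of them has $\delta_i^*\ne0$.
- If $H'>H_*$, exactly one index $i_*$ has $H^{[i_*]}=H_*$. From $w\cdot\delta_u=0$ we get $\delta^*_{i_*}=0$, so all other $\delta_i^*$ are nonzero. Moreover $\beta_{u,i_*}=-\sum_{i\ne i_*}\beta_{u,i}$.

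This proves the claim.

Take $q=u^{-\theta}$. On the coordinates in $S$ we have $q\beta_u\to\beta$ and $w_ia_{ij}q^{H_j}\to\hat a_{ij}$. By the definition of $\theta$, $(\hat A,\beta)\ne0$. So $q$ is a local scale, and $W_u(q\,\cdot)\Rightarrow W$ by self-similarity. Theorem 1(a), (b) now gives (2).

Let $H_*>1/2$. If $H^{[i]}\ge H'$, then $(1-2H^{[i]})/H_j<1-2H'$ for all $j$, so row $i$ of $\hat A$ vanishes.

If $H'=H_*$, this covers every row. Then $\theta=1-2H'$ and $W(s)=\beta s$, and indeed $2H_*+1/H_*<3$.

If $H'>H_*$, compare the two expressions
$$\eta_j=(c_{i_*}a_{i_*j}+o(1))u^{1-2H_*},\qquad\eta_j=(z_j^*t_0^{-2H_j}+o(1))u^{1-2H_j}.$$
They show that $a_{i_*j}=0$ when $H_j>H_*$, and that $c_{i_*}a_{i_*j}=z_j^*t_0^{-2H_*}$ when $H_j=H_*$. Hence
$$\theta=\max\{1/H_*-2,\ 1-2H'\}.$$

If the first term is larger, $W$ has a single nonzero coordinate. It has the law of $\sigma B_{H_*}(s)-\frac12\sigma^2|s|^{2H_*}$ with $\sigma=|z^*_{(\kappa)}|t_0^{-2H_*}$. By scaling, $\mathcal H(W)=\mathcal P_{2H_*}(\sigma/\sqrt2)^{1/H_*}$.

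If the second term is larger, then $W(s)=\beta s$, and Lemma 4 gives $\mathcal H(W)=\sum_i\beta_i^+$. If the terms are equal, both $\hat A$ and $\beta$ are nonzero. ∎

The Example follows from the same computation, using Theorem 2(iii). There the $e_i$ are coordinate vectors, $b_1=(\mu,1)$, $\Gamma=H_1(1-H_1)(z_1^*)^2t_0^{-2H_1-2}$, and $\theta=\max\{1/H_1-2,\,1-2H_2\}$.
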